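\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T5]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\bT{\mathbb T}
\def\cJ{\mathcal J}
\def\cN{\mathcal N}
\def\Csf{\mathsf c}
\DeclareMathOperator{\dv}{div}

\begin{document}
\allowdisplaybreaks

\title[Rayleigh--Taylor instability]{A short proof of linear and nonlinear viscous Rayleigh--Taylor instability with Navier-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonhomogeneous incompressible Navier--Stokes equations with gravity and Navier-slip boundary conditions in the slab $2\pi L\bT\times(-1,1)$, near an increasing $C^1$ density profile. Two theorems of Nguyễn state that, above certain thresholds of viscosity, every wave number carries infinitely many unstable normal modes, and that a wide class of linear combinations of these modes leads to nonlinear instability. We give short self-contained proofs of both, valid for every positive viscosity. The modes are the successive maximizers of one quadratic form. The nonlinear theorem follows from one $L^2$ energy identity, in which the density error is replaced by the time integral of the vertical velocity error. It applies to every combination whose leading growth rate exceeds half of the maximal one.
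\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A heavy fluid at rest above a lighter one is unstable under gravity. This is the Rayleigh--Taylor (RT) instability, which goes back to Rayleigh \cite{Ray83} and Taylor \cite{Tay50}; see \cite{Kull91} for its physics and applications. For an inviscid incompressible fluid with a smooth density profile, the growth rates were studied by Helffer and Lafitte \cite{HL03}, and nonlinear instability was proved by Hwang and Guo \cite{HG03}.

With viscosity, the growth rate enters the eigenvalue problem both linearly and quadratically \cite[Chap.~X]{Cha61}. The usual remedy is to freeze it, to solve a family of ordinary eigenvalue problems, and then to solve an equation for the frozen parameter. Variants of this method are used by Guo and Tice \cite{GT10} and by Lafitte and Nguyễn \cite{LN22}, and for operator pencils in \cite{GKP04,Kol11}. Nonlinear viscous instability was established in \cite{JJN13,JJ14,Jia15}, and with slip boundary conditions in \cite{DJL20,Ngu22,LW25}.

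We work in the setting of Nguyễn \cite{Ngu22}. Let $\Omega=2\pi L\bT\times(-1,1)$, where $L>0$ and the variable $x_1$ has period $2\pi L$, and let $\Sigma_\pm=\{x_2=\pm1\}$. The density $\rho$, the velocity $\vec u$ and the pressure $P$ obey
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\dv(\rho\vec u)=0,\\
\rho(\partial_t\vec u+\vec u\cdot\nabla\vec u)+\nabla P=\mu\Delta\vec u-g\rho\vec e_2,\\
\dv\vec u=0,
\end{cases}
\end{equation}
with constants $\mu,g>0$. On the flat walls, the Navier-slip conditions with coefficients $\xi_\pm\ge0$ read
\begin{equation}\label{BC}
u_2=0,\qquad \mu\,\partial_2u_1=\pm\xi_\pm u_1\qquad\text{on }\Sigma_\pm .
\end{equation}
We perturb the equilibrium $(\rho_0(x_2),\vec0,P_0(x_2))$, where $P_0'=-g\rho_0$ and
\begin{equation}\label{Rho}
\rho_0\in C^1([-1,1]),\qquad \rho_0'>0\text{ on }[-1,1],\qquad \rho_\pm:=\rho_0(\pm1)>0 .
\end{equation}
At a wave number $k\in L^{-1}\mathbb Z\setminus\{0\}$, a number $\lambda$ is a \emph{characteristic value} if there is a nontrivial $\phi\in H^4((-1,1))$ such that
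\begin{equation}\label{ODE}
-\lambda^2\big(\rho_0k^2\phi-(\rho_0\phi')'\big)=\lambda\mu\big(\phi^{(4)}-2k^2\phi''+k^4\phi\big)-gk^2\rho_0'\phi
\end{equation}
and
\begin{equation}\label{ODEBC}
\phi(\pm1)=0,\qquad \mu\phi''(\pm1)=\pm\xi_\pm\phi'(\pm1).
\end{equation}

The first theorem of \cite{Ngu22} gives infinitely many positive characteristic values when $\mu$ exceeds an explicit threshold $\mu_c(k,\Xi)$, with $\Xi=(\xi_-,\xi_+)$. The second gives nonlinear instability for linear combinations of the corresponding modes when $\mu>3\sup_k\mu_c(k,\Xi)$. We reprove both for all $\mu>0$.

For the linear problem we keep the vertical displacement as a second unknown. The problem is then symmetric and linear in $\lambda$, and the classical method of successive maxima \cite{CH53} applies. There is no frozen parameter, no perturbation theory of eigenvalues and no threshold to compute. Doubling the unknown is a standard device for quadratic eigenvalue problems. The two quadratic forms that result are, up to a change of variable, those by which Jiang and Jiang \cite{JJ14} characterized the largest growth rate under no-slip conditions.

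For the nonlinear problem we compare the solution with a linear one, in the manner of Guo--Strauss \cite{GS95} and Grenier \cite{Gre00}. The closest earlier argument is again that of \cite{JJ14}, which estimates the errors in density and velocity in a weighted $L^2$ norm. There the nonlinear terms are controlled by a higher-order energy inequality that must hold up to the escape time. The proofs in \cite{Jia15,DJL20,Ngu22} use such an inequality too, and also differentiate the error equations in time. Our observation is that the density error need not be estimated. It equals $-\rho_0'\zeta$, where $\zeta$ is the time integral of the vertical velocity error, plus the divergence of a quadratic term. That divergence is absorbed by the viscosity. One $L^2$ energy identity then closes the argument, and nothing is needed from the Cauchy theory beyond existence, uniqueness and qualitative regularity.

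Section \ref{SecMain} contains the equations for the perturbation and the statements. The quadratic forms are introduced in Section \ref{SecPre}. Sections \ref{SecLin} and \ref{SecNon} prove the linear and the nonlinear theorem. Appendix \ref{AppCauchy} supplies the Cauchy theory, which \cite{Ngu22} quotes from \cite{DJL20}, and Appendix \ref{AppComments} comments on two points in \cite{Ngu22}.

\section{Main results}\label{SecMain}

\subsection{The governing equations}

In terms of $\sigma=\rho-\rho_0$ and $p=P-P_0$, system \eqref{NS} becomes
\begin{equation}\label{Pert}
\begin{cases}
\partial_t\sigma+\rho_0'u_2=-\dv(\sigma\vec u),\\
\rho(\partial_t\vec u+\vec u\cdot\nabla\vec u)+\nabla p=\mu\Delta\vec u-g\sigma\vec e_2,\\
\dv\vec u=0,
\end{cases}
\end{equation}
and its linearization is
\begin{equation}\label{Lin}
\partial_t\sigma+\rho_0'u_2=0,\qquad \rho_0\partial_t\vec u+\nabla p=\mu\Delta\vec u-g\sigma\vec e_2,\qquad \dv\vec u=0 .
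\end{equation}
Both systems are supplemented with \eqref{BC}.

The sign of $k$ is irrelevant, so we take $k>0$. For $\phi$ in $\tilde H^2:=H^2((-1,1))\cap H^1_0((-1,1))$, set
\[
\vec v_\phi=\big(-k^{-1}\phi'(x_2)\sin kx_1,\ \phi(x_2)\cos kx_1\big).
\]
If $\lambda>0$ and a nontrivial real $\phi\in H^4((-1,1))$ solve \eqref{ODE}--\eqref{ODEBC}, we call
\begin{equation}\label{Mode}
\vec U=\big(-\lambda^{-1}\rho_0'\phi\cos kx_1,\ \vec v_\phi\big)\in C(\overline\Omega)\times C^2(\overline\Omega)^2
\end{equation}
a \emph{normal mode with growth rate $\lambda$}. Substitution shows that $(\sigma,\vec u)=e^{\lambda t}\vec U$ solves \eqref{Lin} and \eqref{BC}, with
\[
p=-k^{-2}e^{\lambda t}\big(\lambda\rho_0\phi'+\mu k^2\phi'-\mu\phi'''\big)\cos kx_1 .
\]

A solution of \eqref{Pert}, \eqref{BC} on $[0,T]$ is \emph{strong} if $\rho$ is bounded above and away from zero, and
\[
\vec u\in C([0,T],H^2),\qquad \sigma,\ \partial_t\vec u,\ \nabla p\in C([0,T],L^2).
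\]
The mass equation is understood in the usual weak sense:
\begin{equation}\label{Mass}
\frac d{dt}\int_\Omega\rho\psi=\int_\Omega\rho\,(\partial_t\psi+\vec u\cdot\nabla\psi)\qquad\text{for all }\psi\in W^{1,1}((0,T)\times\Omega).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{ThmLin}
Assume \eqref{Rho}, and let $\mu>0$ and $k\in L^{-1}\mathbb Z\setminus\{0\}$. Then \eqref{ODE}--\eqref{ODEBC} has solutions $(\lambda_n,\phi_n)_{n\ge1}$ with $\phi_n\in H^4((-1,1))$ real and nontrivial, and $\lambda_n>0$ strictly decreasing to $0$. The first value $\Lambda_k:=\lambda_1$ is the largest positive characteristic value, and
\[
\Lambda:=\sup_{k\in L^{-1}\mathbb Z\setminus\{0\}}\Lambda_k<\infty .
\]
\end{theorem}

Now take any normal modes $\vec U_j=(\sigma_j,\vec u_j)$, $1\le j\le M$, and denote their growth rates by $\lambda_1\ge\dots\ge\lambda_M>0$. Their wave numbers may differ. Modes that share a growth rate are assumed to be linearly independent. Given real numbers $\Csf_j$, not all zero, let $j_m$ be the first index with $\Csf_j\neq0$, and put
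\[
(\sigma^M,\vec u^M)(t)=\sum_{j=1}^M\Csf_je^{\lambda_jt}\vec U_j,\qquad F_M(t)=\sum_{j=j_m}^M|\Csf_j|e^{\lambda_jt}.
\]

\begin{theorem}\label{ThmNon}
Assume \eqref{Rho}, let $\mu>0$, and suppose that
\begin{equation}\label{Half}
\lambda_{j_m}>\Lambda/2 .
\end{equation}
There is $m_0>0$ such that, for every sufficiently small $\epsilon_0>0$, the following holds with some $\delta_0>0$. For $0<\delta<\delta_0$, problem \eqref{Pert}, \eqref{BC} with initial data $\delta\sum_{j=1}^M\Csf_j\vec U_j$ has a unique strong solution $(\sigma^\delta,\vec u^\delta)$. It is defined for all $t\ge0$, and
\begin{equation}\label{Escape}
\|\vec u^\delta(T^\delta)\|_{L^2(\Omega)}\ge m_0\epsilon_0,\qquad\text{where }T^\delta>0\text{ is given by }\delta F_M(T^\delta)=\epsilon_0 .
\end{equation}
If $\sigma^M(0)\in H^1(\Omega)$, then also $\sigma^\delta\in C([0,\infty),H^1(\Omega))$.
\end{theorem}

\begin{remark}\label{RemCompare}
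These statements contain Theorems 2.1 and 2.2 of \cite{Ngu22}. Besides the lower bound on $\mu$, the latter theorem requires a single wave number, a dominance condition on $\Csf_{j_m}$, and $\lambda_{j_m}>\frac23\nu_0\Lambda$ with a constant $\nu_0>1$, which implies \eqref{Half}. By the definition of $\Lambda$, modes satisfying \eqref{Half} always exist. The same threshold $\Lambda/2$ appears in \cite{Ngu25} for a homogeneous fluid.
\end{remark}

\section{Preliminaries}\label{SecPre}

All functions are real. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and integrals without a domain are over $\Omega$. For a bilinear form $B$ we abbreviate $B(Z)=B(Z,Z)$.

\subsection{Two bilinear forms}

Let
\[
V=\{\vec v\in H^1(\Omega)^2:\ \dv\vec v=0,\ v_2=0\text{ on }\Sigma_\pm\},\qquad X=V\times L^2(\Omega),
\]
and
\[
a(\vec v,\vec w)=\mu\int\nabla\vec v:\nabla\vec w-\sum_\pm\xi_\pm\int_{\Sigma_\pm}v_1w_1,\qquad b(\zeta,\eta)=g\int\rho_0'\zeta\eta .
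\]
If $\vec v\in V\cap H^2$ satisfies \eqref{BC}, Green's formula gives
\begin{equation}\label{Green}
\int(\nabla p-\mu\Delta\vec v)\cdot\vec w=a(\vec v,\vec w)\qquad\text{for all }\vec w\in V,\ p\in H^1(\Omega).
\end{equation}
For $Z=(\vec v,\zeta)$ and $Z'=(\vec w,\eta)$ in $X$, define the symmetric forms
\[
\cN(Z,Z')=\int\rho_0\,\vec v\cdot\vec w+b(\zeta,\eta),\qquad
\cJ(Z,Z')=b(v_2,\eta)+b(\zeta,w_2)-a(\vec v,\vec w).
\]
By \eqref{Rho}, $\cN(Z)$ is comparable to $\|\vec v\|^2+\|\zeta\|^2$. The variable $\zeta$ stands for the vertical displacement $-\sigma/\rho_0'$. Along solutions of \eqref{Lin}, $\cJ$ is half the time derivative of $\cN$.

\begin{lemma}\label{LemForms}
The quadratic form $\cJ$ is sequentially weakly upper semicontinuous on $X$, and there is $C_0>0$ such that
\begin{equation}\label{Garding}
\cJ(Z)+\frac\mu2\|\vec v\|_{H^1}^2\le C_0\,\cN(Z)\qquad\text{for all }Z=(\vec v,\zeta)\in X .
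\end{equation}
\end{lemma}

\begin{proof}
The embedding of $H^1(\Omega)$ in $L^2(\Omega)$ and its traces in $L^2(\Sigma_\pm)$ are compact. So every term of $\cJ$ is weakly continuous, except $-\mu\|\nabla\vec v\|^2$, which is weakly upper semicontinuous. The trace inequality $\|\vec v\|_{L^2(\Sigma_\pm)}^2\le C\|\vec v\|\|\vec v\|_{H^1}$ gives
\begin{equation}\label{Coer}
a(\vec v)\ge\frac\mu2\|\vec v\|_{H^1}^2-C\|\vec v\|^2 .
\end{equation}
Together with $2b(v_2,\zeta)\le b(v_2)+b(\zeta)$, this yields \eqref{Garding}.
\end{proof}

\subsection{The forms at a fixed wave number}

Consider the closed subspace
\[
X_k=\big\{(\vec v_\phi,\ \eta(x_2)\cos kx_1):\ \phi\in\tilde H^2,\ \eta\in L^2((-1,1))\big\}\subset X .
\]

\begin{lemma}\label{LemODE}
Let $\lambda>0$ and $Z=(\vec v_\phi,\zeta)\in X_k$. Then
\begin{equation}\label{Eigen}
\cJ(Z,Z')=\lambda\,\cN(Z,Z')\qquad\text{for all }Z'\in X_k
\end{equation}
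if and only if $\zeta=\lambda^{-1}\phi\cos kx_1$ and $\phi$ is an $H^4$ solution of \eqref{ODE}--\eqref{ODEBC}.
\end{lemma}

\begin{proof}
For test functions $Z'$ with zero velocity, \eqref{Eigen} says that $\lambda\zeta=\phi\cos kx_1$. Given this, \eqref{Eigen} for $Z'=(\vec v_\psi,0)$, multiplied by $\lambda k^2/(\pi L)$, says that
\begin{multline*}
\int_{-1}^1\Big(\lambda^2\rho_0(\phi'\psi'+k^2\phi\psi)+\lambda\mu(\phi''\psi''+2k^2\phi'\psi'+k^4\phi\psi)-gk^2\rho_0'\phi\psi\Big)dx_2\\
=\lambda\sum_\pm\xi_\pm\phi'(\pm1)\psi'(\pm1)\qquad\text{for all }\psi\in\tilde H^2 .
\end{multline*}
Compactly supported $\psi$ give \eqref{ODE} in the sense of distributions. Hence $\phi^{(4)}\in L^2$ and $\phi\in H^4$. Integrating by parts with general $\psi$ then gives \eqref{ODEBC}, because $\psi'(\pm1)$ are arbitrary. The same integration by parts proves the converse.
\end{proof}

\section{Linear instability}\label{SecLin}

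\subsection{A sequence of characteristic values}

\begin{proposition}\label{PropSeq}
There are an $\cN$-orthonormal sequence $(Z_n)_{n\ge1}$ in $X_k$ and positive numbers $\lambda_1\ge\lambda_2\ge\cdots$ tending to $0$ such that each pair $(\lambda_n,Z_n)$ satisfies \eqref{Eigen}. Moreover, $\cJ\le\lambda_1\cN$ on $X_k$.
\end{proposition}

\begin{proof}
Suppose that $Z_1,\dots,Z_{n-1}$ have been found. Let $Y_n$ be their $\cN$-orthogonal complement in $X_k$, with $Y_1=X_k$, and set
\[
\lambda_n=\sup\{\cJ(Z):\ Z\in Y_n,\ \cN(Z)=1\}\le C_0 .
\]
Asking that $(\vec v_\phi,0)$ and $(\vec0,\phi\cos kx_1)$ both lie in $Y_n$ imposes finitely many linear conditions on $\phi$. Choose $\phi\ne0$ satisfying them and put $\vec v=\vec v_\phi$. For large $\tau$, the element $Z=(\vec v,\tau v_2)$ of $Y_n$ has
\[
\cJ(Z)=2\tau\,b(v_2)-a(\vec v)>0 .
\]
Thus $\lambda_n>0$.

By \eqref{Garding}, the set $\{\cN=1,\ \cJ\ge0\}$ is bounded in $X$. A maximizing sequence therefore has a weak limit point $Z_n\in Y_n$, with $\cN(Z_n)\le1$ and $\cJ(Z_n)\ge\lambda_n$. Since $\cJ\le\lambda_n\cN$ on $Y_n$ and $\lambda_n>0$, both inequalities are equalities. The form $\lambda_n\cN-\cJ$ is nonnegative on $Y_n$ and vanishes at $Z_n$, so \eqref{Eigen} holds for $Z'\in Y_n$. For $Z'=Z_j$ with $j<n$, both sides of \eqref{Eigen} vanish by the equation for $Z_j$. This completes the induction.

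The spaces $Y_n$ decrease, so $(\lambda_n)$ is nonincreasing. Finally, $(Z_n)$ is bounded in $X$ and $\cN$-orthonormal, so it tends weakly to $0$. Hence $\lim\lambda_n=\lim\cJ(Z_n)\le\cJ(0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmLin} and a bound on the growth}

\begin{proof}[Proof of Theorem \ref{ThmLin}]
By Lemma \ref{LemODE}, each $Z_n$ yields a solution $(\lambda_n,\phi_n)$ of \eqref{ODE}--\eqref{ODEBC}, and $\phi_n\ne0$ because $Z_n\neq0$. Deleting repeated values leaves a sequence that decreases strictly to $0$. Conversely, a positive characteristic value $\lambda$ gives a nonzero $Z\in X_k$ with $\cJ(Z)=\lambda\cN(Z)$, so $\lambda\le\lambda_1$. Lastly, $\lambda_1\le C_0$ for every $k$.
\end{proof}

Call a pair $(\vec v,\zeta)$ \emph{symmetric} if $v_1$ is odd in $x_1$, and $v_2$ and $\zeta$ are even in $x_1$.

\begin{lemma}\label{LemGrowth}
For every $s>\Lambda$ there is $\kappa>0$ such that
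\begin{equation}\label{Growth}
\cJ(Z)+\kappa\|\vec v\|_{H^1}^2\le s\,\cN(Z)\qquad\text{for all symmetric }Z=(\vec v,\zeta)\in X .
\end{equation}
\end{lemma}

\begin{proof}
The horizontal mean of $v_1$ vanishes by oddness. That of $v_2$ is constant, since $\dv\vec v=0$, and it vanishes on $\Sigma_\pm$. So the Fourier series of $Z$ in $x_1$ has the form
\[
Z=(\vec0,\zeta_0(x_2))+\sum_{k>0}Z^{(k)},\qquad Z^{(k)}\in X_k .
\]
Its terms are orthogonal for both $\cJ$ and $\cN$, and $\cJ$ vanishes on the first one. Proposition \ref{PropSeq} thus gives $\cJ(Z)\le\Lambda\cN(Z)$. Add $1-\theta$ times this inequality to $\theta$ times \eqref{Garding}, with $\theta\in(0,1)$ so small that $(1-\theta)\Lambda+\theta C_0\le s$.
\end{proof}

\section{Nonlinear instability}\label{SecNon}

\subsection{Existence of the solution}

The following qualitative statement is proved in Appendix \ref{AppCauchy} by standard methods.

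\begin{proposition}\label{PropCauchy}
Let $\rho^{\rm in}\in C(\overline\Omega)$ be positive, and let $\vec u^{\rm in}\in V\cap H^2$ satisfy \eqref{BC}. For every $T>0$, problem \eqref{Pert}, \eqref{BC} has a unique strong solution on $[0,T]$ with $(\rho,\vec u)(0)=(\rho^{\rm in},\vec u^{\rm in})$. The velocity belongs to $L^2(0,T;C^1(\overline\Omega))$, and $\rho$ is constant along its flow, which preserves area. If $\rho^{\rm in}\in H^1$, then $\rho\in C([0,T],H^1)$.
\end{proposition}

From now on we write
\[
\lambda=\lambda_{j_m},\qquad h(t)=\delta e^{\lambda t},\qquad(\sigma^a,\vec u^a)=\delta(\sigma^M,\vec u^M).
\]
Constants denoted by $C$ may depend on the physical parameters, the modes and the $\Csf_j$, but not on $\delta$ or $t$. By \eqref{Mode},
\begin{equation}\label{Approx}
\|\sigma^a\|_{L^\infty}+\|\vec u^a\|_{W^{1,\infty}}+\|\partial_t\vec u^a\|_{L^\infty}\le Ch .
\end{equation}
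Let $\delta$ be so small that $|\sigma^a(0)|\le\rho_-/2$. Proposition \ref{PropCauchy} provides a global strong solution $(\sigma,\vec u)=(\sigma^\delta,\vec u^\delta)$ with data $(\sigma^a,\vec u^a)(0)$, and $\rho_-/2\le\rho\le2\rho_+$. The equations and the data are invariant under the reflection
\[
(\sigma,u_1,u_2)(x_1,x_2)\mapsto(\sigma,-u_1,u_2)(-x_1,x_2).
\]
By uniqueness, $(\vec u,\sigma)$ is symmetric at all times.

\subsection{The difference functions}

Define
\[
\vec v=\vec u-\vec u^a,\qquad \zeta(t)=\int_0^tv_2\,d\tau,\qquad \vec R(t)=\int_0^t\sigma\vec u\,d\tau .
\]
The pair $Z=(\vec v,\zeta)$ is symmetric and vanishes at $t=0$.

\begin{proposition}\label{PropDiff}
There are $\epsilon_1,C_1>0$, independent of $\delta$, such that $\|\vec v(t)\|\le C_1h(t)^2$ whenever $h(t)\le\epsilon_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the energy identity.} Subtract \eqref{Lin} from \eqref{Pert}, and integrate the mass equation in time. This gives
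\begin{gather}
\int(\sigma-\sigma^a)\psi=-\int\rho_0'\zeta\psi+\int\vec R\cdot\nabla\psi\qquad\text{for all }\psi\in H^1(\Omega),\label{DiffMass}\\
\rho(\partial_t\vec v+\vec u\cdot\nabla\vec v)+\nabla q-\mu\Delta\vec v=-g(\sigma-\sigma^a)\vec e_2-\vec f,\label{DiffMom}
\end{gather}
where $q$ is the difference of the pressures and $\vec f=\sigma\partial_t\vec u^a+\rho\,\vec u\cdot\nabla\vec u^a$. Set
\[
D=\int\rho|\vec v|^2+b(\zeta)=\cN(Z)+\int\sigma|\vec v|^2 .
\]
Multiply \eqref{DiffMom} by $\vec v$ and integrate. Use \eqref{Green}, then \eqref{Mass} with $\psi=|\vec v|^2$, and \eqref{DiffMass} with $\psi=v_2$. Adding $\frac12\frac d{dt}b(\zeta)=b(\zeta,v_2)$, we obtain
\begin{equation}\label{Energy}
\frac12D'=\cJ(Z)-g\int\vec R\cdot\nabla v_2-\int\vec f\cdot\vec v .
\end{equation}

\emph{Step 2: the nonlinear terms.} Suppose that on an interval $[0,T]$ we have
\begin{equation}\label{Boot}
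h(t)\le\epsilon_1\qquad\text{and}\qquad I(t):=\int_0^t\|\vec v\|_{H^1}\,d\tau\le h(t).
\end{equation}
By \eqref{Approx} and the embedding $H^1\subset L^4$, we get $\int_0^t\|\vec u\|_{L^4}\,d\tau\le Ch(t)$. Along the flow, $\sigma=\rho-\rho_0$ has derivative $-\rho_0'u_2$. As the flow preserves area, it follows that
\[
\|\sigma(t)\|_{L^4}\le\|\sigma(0)\|_{L^4}+C\int_0^t\|\vec u\|_{L^4}\,d\tau\le Ch(t).
\]
H\"older's inequality and \eqref{Approx} now give
\begin{equation}\label{Errors}
\|\vec R\|\le Ch^2,\qquad\|\vec f\|\le Ch^2+Ch\|\vec v\|,\qquad\Big|\int\sigma|\vec v|^2\Big|\le Ch\|\vec v\|_{H^1}^2 .
\end{equation}

\emph{Step 3: closing the estimate.} By \eqref{Half} we may fix $s$ with $\Lambda<s<2\lambda$. Inserting \eqref{Growth} and \eqref{Errors} in \eqref{Energy}, we find
\[
\frac12D'+\kappa\|\vec v\|_{H^1}^2\le sD+Ch\|\vec v\|_{H^1}^2+Ch^2\|\vec v\|_{H^1}.
\]
Choose $\epsilon_1$ with $C\epsilon_1\le\kappa/4$. By Young's inequality,
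\[
D'+\kappa\|\vec v\|_{H^1}^2\le2sD+Ch^4 .
\]
Since $D(0)=0$ and $4\lambda>2s$, integration yields
\[
D(t)+\kappa\int_0^te^{2s(t-\tau)}\|\vec v\|_{H^1}^2\,d\tau\le C\int_0^te^{2s(t-\tau)}h(\tau)^4\,d\tau\le Ch(t)^4 .
\]
By the Cauchy--Schwarz inequality and $\int_0^te^{-2s(t-\tau)}d\tau\le1/(2s)$, we conclude that
\begin{equation}\label{Closed}
\|\vec v(t)\|+I(t)\le C_1h(t)^2\qquad\text{on }[0,T].
\end{equation}
Here $C_1$ does not depend on $\delta$, $T$ or $\epsilon_1$. Decrease $\epsilon_1$ so that $C_1\epsilon_1\le\frac12$. Then \eqref{Boot} implies $I\le h/2$. Since $I$ is continuous and $I(0)=0<h(0)$, both \eqref{Boot} and \eqref{Closed} persist as long as $h\le\epsilon_1$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmNon}}

Existence, uniqueness and the $H^1$ regularity come from Proposition \ref{PropCauchy}. As $t\to\infty$,
\[
e^{-\lambda t}\vec u^M(t)\to\vec u_\star:=\sum_{j:\,\lambda_j=\lambda}\Csf_j\vec u_j\qquad\text{in }L^2(\Omega).
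\]
We have $\vec u_\star\ne0$. Indeed, the modes in this sum are linearly independent, and by \eqref{Mode} the same linear map sends each $\vec u_j$ to $\sigma_j$.

Put $K=\sum_j|\Csf_j|$. From $|\Csf_{j_m}|h\le\delta F_M\le Kh$ we get
\[
\epsilon_0/K\le h(T^\delta)\le\epsilon_0/|\Csf_{j_m}| .
\]
Take any $\epsilon_0\le|\Csf_{j_m}|\min\{\epsilon_1,\|\vec u_\star\|/(4C_1)\}$. Since $T^\delta\to\infty$ as $\delta\to0$, there is $\delta_0>0$ such that $T^\delta>0$ and $\|\vec u^a(T^\delta)\|\ge\frac12\|\vec u_\star\|h(T^\delta)$ for $\delta<\delta_0$. By Proposition \ref{PropDiff},
\[
\|\vec u^\delta(T^\delta)\|\ge\frac12\|\vec u_\star\|h(T^\delta)-C_1h(T^\delta)^2\ge\frac14\|\vec u_\star\|h(T^\delta)\ge\frac{\|\vec u_\star\|}{4K}\,\epsilon_0 .
\]
This is \eqref{Escape} with $m_0=\|\vec u_\star\|/(4K)$. \qed

\appendix

\section{Proof of Proposition \ref{PropCauchy}}\label{AppCauchy}

The methods of this appendix are known. The Stokes estimate goes through the vorticity, as in \cite{CMR98}. Existence uses the semi-Galerkin scheme \cite{AKM90,CK03}; see \cite{LW25} for a version with slip. Uniqueness uses a duality estimate for the density, as in \cite{DW22,HSWZ24}. Constants here may depend on $T$ and on the data. None of them enters Section \ref{SecNon}.

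\begin{lemma}\label{LemStokes}
Let $r\in\{2,4\}$ and $\vec f\in L^r$. Suppose that $\vec u\in V$ satisfies $a(\vec u,\vec w)=\int\vec f\cdot\vec w$ for all $\vec w\in V$. Then \eqref{BC} holds, $-\mu\Delta\vec u+\nabla P=\vec f$ for some $P\in H^1$, and
\[
\|\vec u\|_{W^{2,r}}\le C(\|\vec f\|_{L^r}+\|\vec u\|).
\]
\end{lemma}

\begin{proof}
By \eqref{Coer}, $\|\vec u\|_{H^1}\le C(\|\vec f\|+\|\vec u\|)$. Let $\omega=\partial_2u_1-\partial_1u_2$, and let $\chi(x_2)$ be affine with $\chi(\pm1)=\pm\xi_\pm$. For $\psi\in H^2\cap H^1_0(\Omega)$ take $\vec w=(\partial_2\psi,-\partial_1\psi)$. Since $u_2$ and $w_2$ vanish on the walls, $\int\nabla\vec u:\nabla\vec w=\int\omega\Delta\psi$. Hence
\[
\mu\int\omega\Delta\psi-\int_{\partial\Omega}\chi u_1\partial_n\psi=\int(f_1\partial_2\psi-f_2\partial_1\psi).
\]
This identity determines $\omega\in L^2$. It is also satisfied by the solution of the Dirichlet problem
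\[
\mu\Delta\omega=\partial_1f_2-\partial_2f_1\ \text{ in }\Omega,\qquad\mu\omega=\chi u_1\ \text{ on }\partial\Omega .
\]
The $L^r$ theory of the Laplacian gives $\|\omega\|_{W^{1,r}}\le C(\|\vec f\|_{L^r}+\|\vec u\|_{W^{1,r}})$. We recover $\vec u$ from $\Delta u_2=-\partial_1\omega$, $u_2|_{\partial\Omega}=0$ and $\nabla u_1=(-\partial_2u_2,\omega+\partial_1u_2)$. The estimate follows for $r=2$, and then for $r=4$ because $H^2\subset W^{1,4}$. The boundary value of $\omega$ gives \eqref{BC}. By \eqref{Green}, $\vec f+\mu\Delta\vec u$ is orthogonal to $V$, so it is a gradient.
\end{proof}

With $\vec G=\partial_t\vec u+\vec u\cdot\nabla\vec u+g\vec e_2$, the momentum equation takes the form
\begin{equation}\label{Weak}
\int\rho\,\vec G\cdot\vec w+a(\vec u,\vec w)=0\qquad\text{for all }\vec w\in V .
\end{equation}

\emph{Approximation.} By \eqref{Coer} and compactness, $a$ has an $L^2$-orthonormal sequence of eigenfunctions whose span is dense in $V$. They lie in $W^{2,4}\subset C^1(\overline\Omega)$ by Lemma \ref{LemStokes}. Let $V_n$ be the span of the first $n$ of them, and $\Pi_n$ the $L^2$-orthogonal projection onto $V_n$. Choose smooth positive $\rho^{\rm in}_n$ converging uniformly to $\rho^{\rm in}$.

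We look for $\vec u$ with values in $V_n$ and $\vec u(0)=\Pi_n\vec u^{\rm in}$, satisfying \eqref{Weak} for $\vec w\in V_n$, where $\rho$ is the transport of $\rho_n^{\rm in}$ by $\vec u$. If the advecting field is frozen in both equations, \eqref{Weak} is a linear system of ordinary differential equations. Testing it with $\vec u$ and using \eqref{Coer} bounds $\vec u$ in $L^\infty_tL^2\cap L^2_tH^1$, independently of $n$ and of the frozen field. Schauder's theorem in $C([0,T],V_n)$ then gives a solution, which is $C^2$ in time.

\emph{Uniform bounds.} Lemma \ref{LemStokes} applies to $\vec u$ with $\vec f=-\Pi_n(\rho\vec G)$. It also applies to $\Pi_n\vec u^{\rm in}$ with $\vec f=-\mu\Pi_n\Delta\vec u^{\rm in}$. So $\vec u(0)$ is bounded in $H^2$, and by \eqref{Weak} the field $\vec z=\partial_t\vec u$ is bounded in $L^2$ at $t=0$. Ladyzhenskaya's inequality gives $\|\vec u\cdot\nabla\vec u\|^2\le C\|\vec u\|_{H^1}^2\|\vec u\|_{H^2}$, whence
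\begin{equation}\label{H2}
\|\vec u\|_{H^2}\le C(1+\|\vec z\|+\|\vec u\|_{H^1}^2).
\end{equation}
Testing \eqref{Weak} with $\vec z$ then gives
\[
\int\rho|\vec z|^2+\frac d{dt}a(\vec u)\le C(1+\|\vec u\|_{H^1}^4).
\]
Since $\|\vec u\|_{H^1}^2$ is bounded in $L^1_t$, Gronwall's lemma, \eqref{Coer} and \eqref{H2} bound $\vec u$ in $L^\infty_tH^1\cap L^2_tH^2$.

Next differentiate \eqref{Weak} in time, test with $\vec z$, and use \eqref{Mass}:
\begin{align*}
\frac12\frac d{dt}\int\rho|\vec z|^2+a(\vec z)&=-\int\rho(\vec z\cdot\nabla\vec u)\cdot\vec z-\int\rho\,\vec u\cdot\nabla(\vec G\cdot\vec z)\\
&\le C(1+\|\vec u\|_{H^2})(1+\|\vec z\|)\|\vec z\|_{H^1}.
\end{align*}
The last line follows from H\"older's inequality, the $H^1$ bound on $\vec u$, and the embeddings $H^1\subset L^8$ and $H^2\subset W^{1,4}\subset L^\infty$. By Gronwall's lemma, $\vec z$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$. Hence $\vec u$ is bounded in $L^\infty_tH^2$, and $\vec G$ in $L^2_tH^1$.

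\emph{Passage to the limit.} By the Aubin--Lions lemma, along a subsequence $\vec u$ converges in $C([0,T],W^{1,4})$ and $\rho$ converges in $C([0,T],(H^1)')$. Also $\vec G$ converges weakly in $L^2_tH^1$. So the limit satisfies \eqref{Mass} and \eqref{Weak}, with the same bounds.

As $\rho\vec G\in L^2_tL^4$, Lemma \ref{LemStokes} gives \eqref{BC}, the pressure, and $\vec u\in L^2_tW^{2,4}\subset L^2_tC^1$. The flow $\Phi_t$ of $\vec u$ is therefore a continuous family of area-preserving $C^1$ diffeomorphisms. Testing \eqref{Mass} with functions constant along the flow gives $\rho(t)=\rho^{\rm in}\circ\Phi_t^{-1}$. Thus $\rho$ is continuous, and it lies in $C([0,T],H^1)$ when $\rho^{\rm in}\in H^1$.

\emph{Continuity in time.} We may assume that the solution exists on $[0,T+1]$. The quotients $\vec z_\tau(t)=\tau^{-1}(\vec u(t+\tau)-\vec u(t))$ tend to $\vec z$ in $L^2(0,T;H^1)$ as $\tau\to0^+$. Subtract \eqref{Weak} at the times $t+\tau$ and $t$, and use
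\[
\Big|\int(\rho(t+\tau)-\rho(t))\psi\Big|\le C\tau\|\nabla\psi\|_{L^1},\qquad\partial_t(\vec u\cdot\nabla\vec u)\in L^2_tL^2,\qquad \vec G\in L^2_tH^1 .
\]
This shows that $\rho\,\partial_t\vec z_\tau$ is bounded in $L^2(0,T;V')$. For $\vec y=\vec z_\tau-\vec z_{\tau'}$, \eqref{Mass} gives
\[
\Big|\frac d{dt}\int\rho|\vec y|^2\Big|\le2\|\rho\,\partial_t\vec y\|_{V'}\|\vec y\|_{H^1}+C\|\vec y\|_{H^1}^2,
\]
and the right-hand side tends to $0$ in $L^1(0,T)$ as $\tau,\tau'\to0$. So $(\vec z_\tau)$ is a Cauchy family in $C([0,T],L^2)$. Hence $\vec z$ and $\rho\vec G$ are continuous in $L^2$. Lemma \ref{LemStokes} then gives $\vec u\in C([0,T],H^2)$ and $\nabla p\in C([0,T],L^2)$.

\emph{Uniqueness.} Let $(\rho^*,\vec u^*)$ be any strong solution with the same data, and put $\vec w=\vec u^*-\vec u$. Subtracting the momentum equations gives
\[
\frac12\frac d{dt}\int\rho^*|\vec w|^2+a(\vec w)=-\int\rho^*(\vec w\cdot\nabla\vec u)\cdot\vec w-\int(\rho^*-\rho)\,\vec G\cdot\vec w .
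\]
Fix $t$, and let $\psi$ be constant along the flow of $\vec u$, with $\psi(t)\in W^{1,4/3}$. Applying \eqref{Mass} to both solutions, we get
\begin{equation}\label{Dual}
\Big|\int(\rho^*-\rho)(t)\,\psi(t)\Big|=\Big|\int_0^t\!\!\int\rho^*\vec w\cdot\nabla\psi\Big|\le C\|\nabla\psi(t)\|_{L^{4/3}}\int_0^t\|\vec w\|_{L^4}\,d\tau .
\end{equation}
Take $\psi(t)=\vec G(t)\cdot\vec w(t)$, for which $\|\nabla\psi(t)\|_{L^{4/3}}\le C\|\vec G\|_{H^1}\|\vec w\|_{H^1}$. By \eqref{Coer} and Young's inequality, the quantity $E=\int\rho^*|\vec w|^2+\frac\mu2\int_0^t\|\vec w\|_{H^1}^2d\tau$ satisfies
\[
E'\le C\big(1+\|\nabla\vec u\|_{L^\infty}+\|\vec G\|_{H^1}^2\big)E,\qquad E(0)=0 .
\]
The coefficient is integrable in time, so $\vec w=0$. Then $\rho^*=\rho$ by \eqref{Dual}. \qed

\section{Comments on the paper of Nguyễn}\label{AppComments}

We explain two features of our proof, with reference to the 2022 arXiv version of \cite{Ngu22}.

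The first is the class of solutions. Under \eqref{Rho} alone, the density of a normal mode \eqref{Mode} is continuous but need not lie in $H^1$. The local existence result quoted in \cite[Proposition 5.1]{Ngu22} asks for $H^1$ data. This is why we prove Proposition \ref{PropCauchy} for continuous densities. When the data are in $H^1$, our solution has the continuity in $H^1\times H^2$ stated there.

The second is the symmetry in Lemma \ref{LemGrowth}, which cannot be dropped when $\xi_++\xi_->0$. For $Z=(\vec e_1,0)$ we have
\[
\frac{\cJ(Z)}{\cN(Z)}=\frac{\xi_++\xi_-}{\int_{-1}^1\rho_0\,dx_2},
\]
which does not depend on $g$. On the other hand, if $\mu>\sup_k\mu_c(k,\Xi)$, then $a\ge0$ at every nonzero wave number, and so $\Lambda^2\le g\max(\rho_0'/\rho_0)$. For small $g$, horizontal shear flows therefore grow faster than every normal mode. The field $\vec e_1$ is an $H^1$ limit of shear flows that satisfy \eqref{BC}, so Lemmas 5.4 and 5.5 of \cite{Ngu22} also need a restriction that excludes such flows. The reflection symmetry of the data provides one, and Theorem \ref{ThmNon} shows that the conclusion of \cite[Theorem 2.2]{Ngu22} is unaffected.

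\begin{thebibliography}{99}

\bibitem{AKM90} \textsc{S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov}, \textit{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

\bibitem{Cha61} \textsc{S. Chandrasekhar}, \textit{Hydrodynamic and Hydromagnetic Stability}, Oxford University Press, 1961.

\bibitem{CK03} \textsc{H. J. Choe, H. Kim}, Strong solutions of the Navier--Stokes equations for nonhomogeneous incompressible fluids, \textit{Comm. Partial Differential Equations} \textbf{28} (2003), 1183--1201.

\bibitem{CMR98} \textsc{T. Clopeau, A. Mikeli\'c, R. Robert}, On the vanishing viscosity limit for the 2D incompressible Navier--Stokes equations with the friction type boundary conditions, \textit{Nonlinearity} \textbf{11} (1998), 1625--1636.

\bibitem{CH53} \textsc{R. Courant, D. Hilbert}, \textit{Methods of Mathematical Physics}, Vol.~I, Interscience, 1953.

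\bibitem{DW22} \textsc{R. Danchin, S. Wang}, Global unique solutions for the inhomogeneous Navier--Stokes equation with only bounded density, in critical regularity spaces, arXiv:2201.11011.

\bibitem{DJL20} \textsc{S. Ding, Z. Ji, Q. Li}, Rayleigh--Taylor instability for nonhomogeneous incompressible fluids with Navier-slip boundary conditions, \textit{Math. Methods Appl. Sci.} (2020), arXiv:2003.10665.

\bibitem{Gre00} \textsc{E. Grenier}, On the nonlinear instability of Euler and Prandtl equations, \textit{Comm. Pure Appl. Math.} \textbf{53} (2000), 1067--1091.

\bibitem{GS95} \textsc{Y. Guo, W. Strauss}, Instability of periodic BGK equilibria, \textit{Comm. Pure Appl. Math.} \textbf{48} (1995), 861--894.

\bibitem{GT10} \textsc{Y. Guo, I. Tice}, Linear Rayleigh--Taylor instability for viscous, compressible fluids, \textit{SIAM J. Math. Anal.} \textbf{42} (2010), 1688--1720.

\bibitem{GKP04} \textsc{K. F. Gurski, R. Koll\'ar, R. L. Pego}, Slow damping of internal waves in a stably stratified fluid, \textit{Proc. R. Soc. Lond. A} \textbf{460} (2004), 977--994.

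\bibitem{HSWZ24} \textsc{T. Hao, F. Shao, D. Wei, Z. Zhang}, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{HL03} \textsc{B. Helffer, O. Lafitte}, Asymptotic methods for the eigenvalues of the Rayleigh equation for the linearized Rayleigh--Taylor instability, \textit{Asymptot. Anal.} \textbf{33} (2003), 189--235.

\bibitem{HG03} \textsc{H. J. Hwang, Y. Guo}, On the dynamical Rayleigh--Taylor instability, \textit{Arch. Ration. Mech. Anal.} \textbf{167} (2003), 235--253.

\bibitem{Jia15} \textsc{F. Jiang}, An improved result on Rayleigh--Taylor instability of nonhomogeneous incompressible viscous flows, arXiv:1501.00398.

\bibitem{JJ14} \textsc{F. Jiang, S. Jiang}, On instability and stability of three-dimensional gravity driven viscous flows in a bounded domain, \textit{Adv. Math.} \textbf{264} (2014), 831--863.

\bibitem{JJN13} \textsc{F. Jiang, S. Jiang, G. Ni}, Nonlinear instability for nonhomogeneous incompressible viscous fluids, \textit{Sci. China Math.} \textbf{56} (2013), 665--686.

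\bibitem{Kol11} \textsc{R. Koll\'ar}, Homotopy method for nonlinear eigenvalue pencils with applications, \textit{SIAM J. Math. Anal.} \textbf{43} (2011), 612--633.

\bibitem{Kull91} \textsc{H. J. Kull}, Theory of the Rayleigh--Taylor instability, \textit{Phys. Rep.} \textbf{206} (1991), 197--325.

\bibitem{LN22} \textsc{O. Lafitte, T.-T. Nguyễn}, Spectral analysis of the incompressible viscous Rayleigh--Taylor system, \textit{Water Waves} \textbf{4} (2022), arXiv:2011.14319.

\bibitem{LW25} \textsc{L. Li, Q. Wang}, On the dynamical Rayleigh--Taylor instability of non-homogeneous fluid in annular region with Navier-slip boundary, arXiv:2502.05501.

\bibitem{Ngu22} \textsc{T.-T. Nguyễn}, Linear and nonlinear analysis of the viscous Rayleigh--Taylor system with Navier-slip boundary conditions, arXiv:2204.09857.

\bibitem{Ngu25} \textsc{T.-T. Nguyễn}, A nonlinear instability result to the Navier--Stokes equations with Navier slip boundary conditions, arXiv:2512.23946.

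\bibitem{Ray83} \textsc{Lord Rayleigh}, Investigation of the character of the equilibrium of an incompressible heavy fluid of variable density, \textit{Proc. London Math. Soc.} \textbf{14} (1883), 170--177.

\bibitem{Tay50} \textsc{G. I. Taylor}, The instability of liquid surfaces when accelerated in a direction perpendicular to their planes. I, \textit{Proc. R. Soc. Lond. A} \textbf{201} (1950), 192--196.

\end{thebibliography}

\end{document}
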